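\documentclass[oneside,leqno,10pt]{article}
\usepackage{amssymb,amsmath,latexsym,amsthm}

\def\gg{\mathfrak{g}}
\def\gl{\mathfrak{l}}
\def\gs{\mathfrak{s}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Ad{{\rm Ad}}
\def\Hol{{\rm Hol}}
\def\bs{\backslash}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\title{Universality of Constant Displacement Isometries\\
and Inhomogeneous Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the full isometry group of any compact homogeneous Riemannian
manifold $X$ lifts to a group of constant displacement isometries of a compact
homogeneous manifold $M$. The map $M\to X$ is a Riemannian submersion, its
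fibers are as highly connected as one likes, and every isometry of $M$ descends
to $X$. Thus every closed, locally homogeneous, inhomogeneous Riemannian
manifold with finite fundamental group is the base of a counterexample to
Wolf's Homogeneity Conjecture. The conjecture even fails up to homotopy: every
nontrivial finite group is the fundamental group of a counterexample that is
not homotopy equivalent to any coset space of a Lie group. We also settle
Wolf's problem on left invariant metrics by showing that $SU(2)$ is the only
nontrivial compact simply connected Lie group on which the conjecture always
holds. We give a counterexample with no nonzero Killing vector field, and show
that counterexamples with compact universal cover exist exactly in dimensions
$\geqq 5$.
\end{abstract}

\section{Introduction}\label{sec1}

Let $M$ be a connected Riemannian manifold with distance function $d$ and
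isometry group $I(M)$. One says that $\gamma\in I(M)$ has {\em constant
displacement}, or is a {\em Clifford--Wolf isometry} (CW isometry), when
$d(x,\gamma x)$ does not depend on $x$. The deck transformations over a
homogeneous Riemannian manifold have this property \cite{W1960}. In the early
1960s J. A. Wolf proposed the converse.

\begin{quote}
\noindent{\bf Homogeneity Conjecture.}
Suppose that $M\to\Gamma\bs M$ is a Riemannian covering, with $M$ simply
connected and homogeneous. If all elements of $\Gamma$ are CW isometries, then
$\Gamma\bs M$ is homogeneous.
\end{quote}

\noindent
The Conjecture was proved for, among others, (i) round spheres and then all
symmetric spaces (\cite{W1961}, \cite{W1962}), (ii) manifolds of non--positive
curvature \cite{W1964}, (iii) homogeneous spaces of semisimple groups without
compact factors \cite{DMW1986}, and (iv) exponential solvmanifolds
\cite{W2017}. The survey \cite{W2023} describes this work. One of the open
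problems posed there is the case of left invariant metrics on compact groups.
\smallskip

M. Xu and S. Deng \cite{XD2025} disproved the Conjecture with a left invariant
metric on $Sp(2)$ and a cyclic group of odd order. Z. Yan and H. Zhang
\cite{YZ2026} then found normal homogeneous counterexamples, on oriented real
flag manifolds, with $\Gamma$ of order $2$. Both constructions depend on
special features of the spaces involved. They leave open whether
counterexamples are exceptional, and whether constant displacement forces some
weaker kind of homogeneity. The quotients of Xu and Deng, for instance, are
still coset spaces of $Sp(2)$.
\smallskip

We answer these questions in the compact case. By a {\em CW quotient} we mean
a manifold $\Gamma\bs M$ where $M$ is a compact simply connected homogeneous
Riemannian manifold and $\Gamma$ is a finite group of CW isometries. Our main
result, Theorem \ref{universal}, starts from an arbitrary compact connected
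homogeneous Riemannian manifold $X$. It produces a highly connected manifold
$E$ and a homogeneous metric on $E\times X$ for which {\em the whole group
$I(X)$ acts by CW isometries}, while every isometry of $E\times X$ covers an
isometry of $X$. It follows that any closed locally homogeneous manifold with
finite fundamental group, for example any spherical space form, is imitated by
a CW quotient. The two have the same homotopy type up to any prescribed
dimension, and their isometry groups have isometric orbit spaces.
\smallskip

Section \ref{sec2} contains two lemmas on metrics defined by connections. They
suffice to lift the identity component of $I(X)$. The other components are
harder, and Section \ref{sec3} supplies what is needed for them. There we
construct an invariant connection whose holonomies, along the minimizing
geodesics between two fixed points, exhaust a given compact connected group.
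\smallskip

In Section \ref{sec4} we prove Theorem \ref{universal} and apply it to
quotients. In particular Corollary \ref{homotopy} gives CW quotients, with any
nontrivial finite fundamental group, that do not have the homotopy type of a
homogeneous space.
\smallskip

Section \ref{sec5} treats group manifolds and low dimensions. Theorem
\ref{g2} gives a CW quotient with finite isometry group, Theorem \ref{groups}
determines the compact simply connected groups on which the Conjecture holds
for all left invariant metrics, and Theorem \ref{dimension} determines the
dimensions in which it holds for compact $M$. In Section \ref{sec6} we record
a strengthening of the CW condition that does characterize homogeneous
quotients of compact $M$.
\bigskip

\centerline{\Large\bf Historical Note}
\bigskip

The tools used here have several sources. Connection metrics go back to Kaluza
and Klein, and in the form we need to Vilms \cite{V1970}. Their curvature is
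given by O'Neill's formulae; see \cite[Chapter 9]{B1987}. The sets swept out
by horizontal curves in Lemma \ref{induce} are the dual leaves of Wilking
\cite{Wi2007}. The metrics on orthogonal groups in Section \ref{sec3} belong
to the naturally reductive family of D'Atri and Ziller \cite{DZ1979}. The
fixed point argument of Lemma \ref{control} is a standard device in control
theory. The Conjecture for $SU(2)$ is a theorem of Wolf \cite{W2020}. We need a
precise form of it, Lemma \ref{su2}, and our proof begins as his does.

\section{Connection Metrics}\label{sec2}

Lie algebras are written in German letters, and $G^0$ is the identity
component of $G$. If $M$ is simply connected and $M\to\Gamma\bs M$ is a
Riemannian covering, then $I(\Gamma\bs M)=N_{I(M)}(\Gamma)/\Gamma$. The
identity component of the normalizer centralizes $\Gamma$. Thus $\Gamma\bs M$
is homogeneous exactly when the centralizer of $\Gamma$ in $I(M)$ is
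transitive on $M$.
\smallskip

Let $W\to B$ be a fiber bundle whose base $B$ and fiber $F$ are compact
Riemannian manifolds, and whose structure group is a compact Lie group acting
isometrically on $F$. We allow $F$ to be disconnected. Fix a connection for
that structure group. For $R>0$ the {\em connection metric} $ds^2_R$ on $W$ is
the metric of $F$ on vertical vectors and $R^2$ times the metric of $B$ on
horizontal vectors, the two being orthogonal. The fibers are totally geodesic
\cite[9.59]{B1987}.

\begin{lemma}\label{convex}
If $R$ is large, then any two points in the same component of a fiber have the
same distance in $(W,ds^2_R)$ as they have in that component. The required
size of $R$ depends on the metric of $F$ only through an upper bound for that
metric.
\end{lemma}

\begin{proof}
There are $\varepsilon,C>0$ such that the holonomy around any loop in $B$ of
length $\ell\leqq\varepsilon$ moves each point of $F$ a distance
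$\leqq C\ell^2$. Indeed, in the radial gauge centered at the base point the
connection form is $O(\ell)$ along the loop. Let $D$ bound the diameters of the
components of $F$. Take $R\geqq D/\varepsilon$ with
$R^2\geqq 2CD+C^2\varepsilon^2$.

Let $p$ and $p'$ be at distance $\delta$ in a component of a fiber. Consider a
path in $W$ from $p$ to $p'$ of length $\Lambda\leqq\delta$. Let $\ell$ be the
length of its projection to $B$, and $\ell'$ the integral of the norm of its
vertical velocity. Then $R^2\ell^2+\ell'^2\leqq\Lambda^2$, so
$\ell\leqq\varepsilon$ and $\ell'\leqq D$. Trivializing the bundle along the
projected loop by parallel translation, we see that
$\delta\leqq\ell'+C\ell^2$. Hence
$\delta^2\leqq\ell'^2+(2CD+C^2\varepsilon^2)\ell^2\leqq\Lambda^2$.
\end{proof}

For $s>j\geqq2$ the Stiefel manifold $V_j(\R^s)$ is a principal
$SO(j)$--bundle over the Grassmann manifold of oriented $j$--planes. It is
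$(s-j-1)$--connected. By a {\em standard bundle} $E\to B$ we mean either a
finite product of these bundles or the Hopf bundle $S^3\to S^2$. We use the
canonical connection: a curve of frames is horizontal if the derivatives of its
vectors are orthogonal to their span. Standard bundles have the following
properties.
\smallskip

(a) $B$ is a symmetric space of positive Ricci curvature. The product $A$ of
the groups $SO(s)$, or $A=SU(2)$ in the Hopf case, is transitive on $E$ and
preserves the connection and the metric of $B$.

(b) Any two points of $E$ are joined by a horizontal curve. This follows from
Chow's theorem, because the horizontal space generates the Lie algebra of $A$.

(c) For each $b\in B$ there is a connection preserving automorphism of $E$ that
fixes the fiber over $b$ pointwise and covers the symmetry of $B$ at $b$. It is
given in each factor by reflection in the subspace corresponding to $b$.

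\begin{lemma}\label{induce}
Let $E\to B$ be a standard bundle with structure group $U$. Let $U$ act freely
and isometrically on a compact connected homogeneous Riemannian manifold $P$,
and give $X=U\bs P$ the quotient metric. Give $M=E\times_UP$ the metric
$ds^2_R$ and define $\pi:M\to X$ by $\pi[e,p]=Up$. If $R$ is large then the
following hold.
\smallskip

{\rm 1.} $\pi$ is a Riemannian submersion.

{\rm 2.} If $\gamma$ is a CW isometry of $P$ that commutes with $U$, then
$[e,p]\mapsto[e,\gamma p]$ is a CW isometry of $M$.

{\rm 3.} Every isometry of $M$ permutes the fibers of $\pi$, and so covers an
isometry of $X$.
\end{lemma}

\begin{proof}
Here horizontal and vertical refer to $M\to B$. The horizontal curves are the
$[e(t),p]$ with $e(t)$ horizontal in $E$. Thus $d\pi$ kills horizontal vectors,
and on each fiber of $M\to B$ the map $\pi$ is the Riemannian submersion
$P\to X$. That proves (1). Assertion (2) follows from Lemma \ref{convex}.

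By (c), each point of $M$ is fixed by an isometry whose differential there is
$+1$ on the vertical space and $-1$ on the horizontal space. So the Ricci
operator of $M$ preserves both spaces. O'Neill's integrability tensor has norm
$O(R^{-2})$. As the fibers are totally geodesic, \cite[9.36]{B1987} shows that
the vertical and horizontal parts of the Ricci operator are
$$
{\rm Ric}_P+O(R^{-4})\qquad\text{and}\qquad R^{-2}\,{\rm Ric}_B+O(R^{-4}).
$$
The eigenvalues of ${\rm Ric}_P$ are constant because $P$ is homogeneous. So
each vertical eigenvalue is either $O(R^{-4})$ or bounded away from $0$. By (a)
the horizontal eigenvalues lie between two fixed positive multiples of
$R^{-2}$. For large $R$, then, no vertical eigenvalue lies in that interval.
Thus every isometry of $M$ preserves the horizontal distribution. By (b), the
fibers of $\pi$ are exactly the sets of points that can be joined to one
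another by horizontal curves. So they are permuted by every isometry. The
induced map of $X$ is an isometry, since distance in $X$ is distance between
fibers.
\end{proof}

\section{Holonomy along Minimizing Geodesics}\label{sec3}

In this section $G$ is any compact Lie group and $L=G^0\times G^0$. We let $G$
act on $\gl=\gg\oplus\gg$ by $\Ad$ on each summand. For a continuous function
$u:[0,1]\to\gl$ define
$$
\Hol(u)=w(1)\in L,\qquad\text{where } w^{-1}\dot w=u \text{ and } w(0)=1.
$$

\begin{lemma}\label{control}
Let $\mathcal D$ be a vector space of continuous functions $[0,1]\to\gl$ that
is dense in $L^1([0,1],\gl)$. Then $\Hol$ maps some bounded subset of a finite
dimensional subspace of $\mathcal D$ onto $L$.
\end{lemma}

\begin{proof}
Use a bi--invariant metric on $L$. If $w_u$ and $w_v$ are the solutions for
$u$ and $v$, then $w_uw_v^{-1}$ has speed $|u-v|$. So
$d(\Hol(u),\Hol(v))\leqq\int|u-v|$.

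Given $w\in L$, choose a continuous $u$ supported in $[0,\frac12]$ with
$\Hol(u)=w$. Choose a continuous real function $f$ of integral $1$ supported in
$[\frac12,1]$. Then $\Hol(u+f\xi)=w\exp\xi$ for $\xi\in\gl$. On a small closed
ball about $0\in\gl$, approximate the affine map $\xi\mapsto u+f\xi$ in the
$L^1$ norm by an affine map into $\mathcal D$. The composition of the latter
with $\Hol$ is continuous and uniformly close to the embedding
$\xi\mapsto w\exp\xi$. By Brouwer's fixed point theorem its image contains a
neighborhood of $w$. Finitely many of these neighborhoods cover $L$.
\end{proof}

Embed $G$ in some $SO(r)$, $r\geqq2$. For $N\geqq1$ let $Z_N=SO(r+N)$, with
$SO(r)$ and $SO(N)$ as the two diagonal blocks. If $\xi\in\so(r+N)$, write
$\xi'\in\so(r)$ for its upper left block and $\beta(\xi)\in\R^{r\times N}$ for
its upper right block. Put $|\xi|^2=-{\rm trace}\,\xi^2$. We give $Z_N$ the
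left invariant metric
$$
|\xi|^2+\kappa|\xi'|^2,\qquad \kappa>0 .
$$
It is invariant under right translation by $SO(r)\times SO(N)$. For $n\leqq N$
it induces the metric of $Z_n$ on the upper left block $Z_n\subset Z_N$. The
geodesic from $1$ with initial velocity $\xi$ is
\begin{equation}\label{geodesic}
c(t)=\exp(t\mu)\exp(-t\kappa\xi'),\qquad \mu=\xi+\kappa\xi'.
\end{equation}
To check this, note that $\zeta=c^{-1}\dot c$ equals
$\Ad(\exp t\kappa\xi')\xi$. So the momentum $\Ad(c)(\zeta+\kappa\zeta')=\mu$ is
constant, and that is the geodesic equation. In particular
\begin{equation}\label{block}
\beta(c^{-1}\dot c)=\exp(t\kappa\xi')\,\beta(\xi).
\end{equation}
In this section all geodesic segments are parameterized by $[0,1]$.

\begin{lemma}\label{stable}
One can choose $\kappa$ and an integer $n\geqq2$ so that the following hold for
all $N\geqq n$.
\smallskip

{\rm 1.} If $h\in G\setminus G^0$, then every minimizing geodesic in $Z_N$ from
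$1$ to $h$ has $\beta(\xi)\ne0$.

{\rm 2.} If $h\in G$, then $d(1,h)$ is the same in $Z_N$ as in $Z_n$.
\end{lemma}

\begin{proof}
An element of $SO(r)$ is a product of at most $r/2$ plane rotations. By Euler
angles, each of these is a product of three rotations in planes spanned by a
vector of $\R^r$ and the basis vector $e_{r+1}$. The generators of such
rotations have $\xi'=0$. So $d(1,h)\leqq\ell_0$ for all $h\in SO(r)$, with
$\ell_0$ independent of $\kappa$ and $N$.

If a geodesic (\ref{geodesic}) from $1$ to $h$ has $\beta(\xi)=0$, then
$\exp\xi'=h$, and its length is at least $\sqrt{1+\kappa}\,|\xi'|$. For
$h\in G\setminus G^0$ the number $|\xi'|$ is bounded away from $0$. So we can
fix $\kappa$ such that this length exceeds $\ell_0$. That proves (1).

Now let (\ref{geodesic}) be minimizing from $1$ to $h\in G$. Then
$|\mu|\leqq(1+\kappa)\ell_0$, and $\exp\mu=h\exp(\kappa\xi')\in SO(r)$. Thus at
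most $r$ eigenvalues of $\mu$ lie outside $2\pi i\Z$, and at most
$|\mu|^2/4\pi^2$ are nonzero elements of $2\pi i\Z$. So the rank of $\mu$ is
bounded by an integer $n\geqq2$ independent of $N$ and $h$. Conjugation by
$SO(N)$ is isometric and fixes $1$ and $h$. For $N\geqq n$ we use it to move
the image of $\mu$ into $\R^{r+n}$. Then $\mu\in\so(r+n)$, and the geodesic
lies in $Z_n$. That proves (2).
\end{proof}

Fix $\kappa$ and $n$. For each component $\sigma\ne G^0$ of $G$, choose a point
$h_\sigma\in\sigma$ nearest to $1$ in $Z_n$, and a minimizing geodesic
$c_\sigma$ in $Z_n$ from $1$ to $h_\sigma$. Let $\ell_\sigma$ be its length and
let $b_\sigma(t)=\beta(c_\sigma^{-1}\dot c_\sigma)\in\R^{r\times n}$.

\begin{lemma}\label{simple}
If $s<t$ and $c_\sigma(t)\in c_\sigma(s)G$, then $s=0$ and $t=1$.
\end{lemma}

\begin{proof}
Let $c_\sigma(t)=c_\sigma(s)h$. If $h\in G^0$, follow $c_\sigma|_{[0,s]}$ by
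the right translate of $c_\sigma|_{[t,1]}$ by $h^{-1}$. This joins $1$ to
$h_\sigma h^{-1}\in\sigma$ and has length less than $\ell_\sigma$, which is
impossible. So $h\notin G^0$.

A left translate of $c_\sigma|_{[s,t]}$ is a minimizing geodesic from $1$ to
$h$. By Lemma \ref{stable} it has $\beta(\xi)\ne0$, so conjugation by a
suitable element of $SO(n)$ carries it to a different one. But a proper subarc
of a minimizing geodesic is the only minimizing geodesic between its ends.
\end{proof}

An {\em admissible pair} $(\rho,\lambda)$ consists of a representation
$\rho:Z_n\to SO(m)$ and a linear map $\lambda:\R^{r\times m}\to\gl$ such that
\begin{equation}\label{admissible}
\lambda(h^{-1}Y\rho(h))=\Ad(h^{-1})\lambda(Y)
\qquad\text{for } h\in G,\ Y\in\R^{r\times m}.
\end{equation}
Given such a pair and a matrix $T\in\R^{n\times m}$, put
$$
u_{\sigma,T}(t)=\lambda\bigl(b_\sigma(t)\,T\,\rho(c_\sigma(t))\bigr).
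$$

\begin{lemma}\label{pair}
There is an admissible pair such that, for each $\sigma\ne G^0$, every element
of $L$ is $\Hol(u_{\sigma,T})$ for some $T$ of operator norm $\leqq1$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and write $c=c_\sigma$. Let $\mathcal D$ be the set of all
functions $u_{\sigma,T}$, for all admissible pairs and all $T$. It is a vector
space, because we can form direct sums of admissible pairs. We show that it is
dense in $L^1$.

By Lemma \ref{stable} and (\ref{block}), there is $e\in\R^n$ such that
$a(t)=b_\sigma(t)e$ is a unit vector of $\R^r$ for all $t$. Let $\mathcal C$ be
the space of continuous maps $\Psi:Z_n\to{\rm Hom}(\R^r,\gl)$ such that
$$
\Psi(yh)=\Ad(h^{-1})\circ\Psi(y)\circ h\qquad\text{for } h\in G .
$$
Let $u:[0,1]\to\gl$ be continuous with $u(0)=u(1)=0$. By Lemma \ref{simple},
$$
\Psi_0(c(t)h)v=\langle a(t),hv\rangle\,\Ad(h^{-1})u(t)
$$
defines a continuous equivariant map on the closed set $c([0,1])G$. Extend it
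continuously to $Z_n$ and average over $G$. We obtain $\Psi_0\in\mathcal C$
with $\Psi_0(c(t))a(t)=u(t)$.

The group $Z_n$ acts on $\mathcal C$ by $(\rho(y)\Phi)(y')=\Phi(y^{-1}y')$. By
the Peter--Weyl theorem, $\Psi_0$ is a uniform limit of elements $\Psi$ that
lie in finite dimensional invariant subspaces of $\mathcal C$. Identify such a
subspace with $\R^m$ by means of an invariant inner product. Define $\lambda$
on rank one matrices by
$$
\lambda(v\,\Phi^{\sf T})=\Phi(1)v\qquad\text{for } v\in\R^r,\ \Phi\in\R^m .
$$
Then $\lambda(v\,\Phi^{\sf T}\rho(y))=\Phi(y)v$ for $y\in Z_n$. In particular
$$
\lambda(h^{-1}v\,\Phi^{\sf T}\rho(h))=\Phi(h)h^{-1}v=\Ad(h^{-1})\Phi(1)v,
$$
so $(\rho,\lambda)$ is admissible. With $T=e\,\Psi^{\sf T}$ we get
$u_{\sigma,T}(t)=\Psi(c(t))a(t)$, and this is uniformly close to $u$. Thus
$\mathcal D$ is dense.

Now apply Lemma \ref{control}. A finite dimensional subspace of $\mathcal D$
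lies in the image of the linear map $T\mapsto u_{\sigma,T}$ for a single
admissible pair, obtained as a direct sum. A further direct sum gives one pair
that serves for all of the finitely many $\sigma$. Only a bounded set of
matrices $T$ is needed. After multiplying $\lambda$ by a large constant we may
take them to have norm $\leqq1$.
\end{proof}

\begin{proposition}\label{steer}
There exist a compact connected Riemannian manifold $Z$, a product $U$ of two
special orthogonal groups acting simply transitively on $Z$ by isometries, a
free isometric right action of $G$ on $Z$ commuting with $U$, and a
$U$--invariant $\gl$--valued $1$--form $\omega$ on $Z$ with
$\omega(vh)=\Ad(h^{-1})\omega(v)$ for $h\in G$, with the following property.
For each component $\sigma\ne G^0$ there are $h_\sigma\in\sigma$ and
$\delta_\sigma>0$ such that, for all $z\in Z$,
\smallskip

{\rm 1.} $d(z,zh)\geqq\delta_\sigma$ for every $h\in\sigma$, and

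{\rm 2.} for every $w\in L$ there is a geodesic $c$ of length $\delta_\sigma$
from $z$ to $zh_\sigma$, orthogonal to the $G$--orbits, with
$\Hol(\omega(\dot c))=w$.
\end{proposition}

\begin{proof}
Take $(\rho,\lambda)$ from Lemma \ref{pair} and let $N=m+n$. Regard $\rho$ as a
map into $SO(m)\subset SO(N)\subset Z_N$, acting on the first $m$ coordinates
of $\R^N$. Extend $\lambda$ to $\R^{r\times N}$ by ignoring the last $n$
columns. Let $Z$ be the Riemannian product $Z_n\times Z_N$, and let
$U=SO(r+n)\times SO(r+N)$. Define
\begin{gather*}
(a_1,a_2)(y_1,y_2)=(a_1y_1,\ a_2y_2\rho(a_1)^{-1}),\qquad
(y_1,y_2)h=(y_1h,y_2h),\\
\omega=\lambda\bigl(\beta(y_2^{-1}dy_2)\,\rho(y_1)\bigr).
\end{gather*}
Both actions are isometric. They commute because $SO(r)$ commutes with $SO(N)$.
The element $(a_1,a_2)$ multiplies $\beta(y_2^{-1}dy_2)$ on the right by
$\rho(a_1)^{-1}$ and multiplies $\rho(y_1)$ on the left by $\rho(a_1)$, so it
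preserves $\omega$. The transformation law under $G$ is (\ref{admissible}).

By $U$--invariance we may assume $z=(1,1)$. Lemma \ref{stable} gives (1) with
$\delta_\sigma=\sqrt2\,\ell_\sigma$. Given $w$, choose $T$ of norm $\leqq1$
with $\Hol(u_{\sigma,T})=w$. The $n\times N$ matrix
$\bigl(T,\ (1-TT^{\sf T})^{1/2}\bigr)$ has orthonormal rows, so they are the
first $n$ rows of some $S\in SO(N)$. Put
$$
c(t)=\bigl(c_\sigma(t),\ S^{-1}c_\sigma(t)S\bigr).
$$
This is a geodesic of length $\delta_\sigma$ from $z$ to $zh_\sigma$. It is a
shortest path from $z$ to the submanifold $z\sigma$, so it is orthogonal to the
$G$--orbit at its end point, and hence at all of its points. Along $c$, the
first $m$ columns of $\beta(y_2^{-1}\dot y_2)$ form the matrix $b_\sigma(t)T$.
Thus $\omega(\dot c)=u_{\sigma,T}$.
\end{proof}

\section{Universality and Inhomogeneous Quotients}\label{sec4}

\begin{theorem}\label{universal}
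Let $X$ be a compact connected homogeneous Riemannian manifold, let $G=I(X)$,
and let $k\geqq1$. There are a $k$--connected product $E$ of two Stiefel
manifolds, a free action of $G$ on $E$, and a homogeneous Riemannian metric on
$M=E\times X$, with the following properties.
\smallskip

{\rm 1.} The projection $\pi:M\to X$ is a Riemannian submersion.

{\rm 2.} Every element of $G$, acting diagonally, is a CW isometry of $M$.

{\rm 3.} Every isometry of $M$ covers an isometry of $X$.

{\rm 4.} There is a group of isometries of $M$ that commutes with $G$ and whose
orbits are the fibers of $\pi$.
\end{theorem}

\begin{proof}
We construct a homogeneous manifold $P$ over $X$ on which $G$ acts by CW
isometries, and then apply Lemma \ref{induce}.
\smallskip

{\em The manifold $P$.} Take $Z$, $U$ and $\omega=(\omega_1,\omega_2)$ from
Proposition \ref{steer}. Give $F=G\times X$ the product of a bi--invariant
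metric on $G$ and a $G$--invariant metric $q$ on $X$. Both will be chosen
below. The group $G\times G$ acts isometrically on the right of $F$ by
$(g,x)(w_1,w_2)=(gw_1,w_2^{-1}x)$. Let $P$ be the quotient of $Z\times F$ by
the relation
$$
[z,g,x]=[zh,gh,h^{-1}x]\qquad\text{for } h\in G .
$$
It is a bundle over $Z/G$ with fiber $F$ and structure group $G\times G$. We
give $Z/G$ the quotient metric. For fixed $f\in F$, call a curve
$[z(t),f\,w(t)]$ horizontal if $z(t)$ is orthogonal to the $G$--orbits and
$w^{-1}\dot w=\omega(\dot z)$. By the transformation law for $\omega$ this does
not depend on the representatives, and it defines a connection. Give $P$ the
connection metric $ds_R^2$.

The group $U$ acts on $P$ through $Z$, and $G$ acts by
$\gamma[z,g,x]=[z,\gamma g,x]$. These actions commute. They preserve the
connection and the metrics of base and fiber, so they are isometric. The map
$(z,x)\mapsto[z,1,x]$ identifies $Z\times X$ with $P$, and in these coordinates
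$\gamma(z,x)=(z\gamma^{-1},\gamma x)$. So $P$ is connected, $U\times G$ is
transitive on $P$, and $U$ acts freely. The $U$--orbits are the fibers of
$$
\pi_0:P\to X,\qquad \pi_0[z,g,x]=gx .
$$

{\em The choice of metrics.} The tangent space at $[z,1,x]$ is the orthogonal
sum of $T_xX$, $\gg$ and the horizontal space. The differential of $\pi_0$ is
the identity on $T_xX$. It sends $\xi\in\gg$ to $\xi x$, and it sends the
horizontal vector over $v$ to $(\omega_1-\omega_2)(v)\,x$. Write $q^*$ for the
dual quadratic form of $q$. Then for $\varphi\in T^*_xX$,
\begin{equation}\label{cometric}
|\pi_0^*\varphi|^2=q^*(\varphi)+\sum_i\varphi(\xi_ix)^2
+R^{-2}\sum_j\varphi\bigl((\omega_1-\omega_2)(v_j)\,x\bigr)^2 .
\end{equation}
Here $\{\xi_i\}$ is an orthonormal basis of $\gg$, and $\{v_j\}$ is an
orthonormal basis of the normal space to $zG$ at $z$. The two sums do not
involve $q$. They are independent of $z$, by $U$--invariance, and they are
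$G$--invariant quadratic forms on $T^*X$.

Let $q_0$ be the given metric of $X$. Take the bi--invariant metric on $G$ so
large that the second term of (\ref{cometric}) is at most $\frac14q_0^*$. Then
take $R$ so large that the third term is at most $\frac14q_0^*$, and so large
that Lemma \ref{convex} applies for every $q\leqq2q_0$. Finally define $q^*$ to
be $q_0^*$ minus those two terms. Then $q$ is a $G$--invariant metric with
$q\leqq2q_0$, and $\pi_0$ is a Riemannian submersion onto $(X,q_0)$.
\smallskip

{\em Constant displacement on $P$.} Let $\gamma\in G$ and $p=[z,1,x]$, so that
$\gamma p=[z,\gamma,x]$. If $\gamma\in G^0$, then $p$ and $\gamma p$ lie in one
component of a fiber over $Z/G$. By Lemma \ref{convex} their distance is the
distance from $1$ to $\gamma$ in $G$. That does not depend on $p$.

Suppose $\gamma\notin G^0$ and let $\sigma=\gamma^{-1}G^0$. Any path from $p$
to $\gamma p$ can be written $[z(t),g(t),x(t)]$, starting from $(z,1,x)$, with
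$z(t)$ orthogonal to the $G$--orbits. Then $z(1)=zh$ and $g(1)=\gamma h$ for
some $h\in G$. As $g(1)\in G^0$ we have $h\in\sigma$. So the path has length at
least $R\delta_\sigma$.

On the other hand $G^0$ is transitive on $X$, so we can choose $w_2\in G^0$
with $w_2^{-1}x=h_\sigma^{-1}x$. Then $w=(\gamma h_\sigma,w_2)$ belongs to $L$.
Let $c$ be the geodesic that Proposition \ref{steer} provides for $z$ and $w$.
The horizontal curve over $c$ that starts at $p$ has length $R\delta_\sigma$,
and it ends at
$$
[zh_\sigma,(1,x)w]=[zh_\sigma,\gamma h_\sigma,h_\sigma^{-1}x]=\gamma p .
$$
Thus $d(p,\gamma p)=R\delta_\sigma$ for every $p\in P$.
\smallskip

{\em The manifold $M$.} Let $E\to B$ be a $k$--connected standard bundle with
structure group $U$, and apply Lemma \ref{induce} to $M=E\times_UP$, with a new
large scale factor. Fix $z_0\in Z$ and define an injective homomorphism
$\iota:G\to U$ by $z_0h=\iota(h)z_0$. The map $(e,x)\mapsto[e,[z_0,1,x]]$
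identifies $E\times X$ with $M$. In these coordinates $\pi$ is the projection
to $X$, and $\gamma(e,x)=(e\,\iota(\gamma)^{-1},\gamma x)$. Lemma \ref{induce}
gives (1), (2) and (3). The group $A$ of Section \ref{sec2}, acting on $E$,
gives (4). Finally $A\times G$ is transitive on $M$.
\end{proof}

For example, there is a homogeneous metric on some $E\times S^j$ for which all
of $O(j+1)$, reflections included, acts by CW isometries.

\begin{corollary}\label{imitate}
Let $Y$ be a closed connected locally homogeneous Riemannian manifold with
finite fundamental group, and let $k\geqq1$. There are a CW quotient $Y'$ and a
Riemannian submersion $Y'\to Y$, with $k$--connected fibers, that induces an
isometry of orbit spaces
$$
I(Y')\bs Y'\ \cong\ I(Y)\bs Y .
$$
In particular $Y'$ is a counterexample to the Conjecture whenever $Y$ is not
homogeneous.
\end{corollary}

\begin{proof}
Write $Y=\Gamma\bs X$ with $X$ simply connected. Then $X$ is compact, and it is
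homogeneous by \cite{S1960}. Take $M$ from Theorem \ref{universal} and let
$Y'=\Gamma\bs M$. The submersion $Y'\to Y$ has fiber $E$. By (3) there is a
homomorphism $I(M)\to G$ that is the identity on $G$. It maps
$N_{I(M)}(\Gamma)$ onto $N_G(\Gamma)$. By (4), the orbits of
$N_{I(M)}(\Gamma)$ are the full inverse images under $\pi$ of the orbits of
$N_G(\Gamma)$. By (1), corresponding orbits are at equal distances.
\end{proof}

The group $\Gamma$ acts freely on $M$ even if it has fixed points on $X$. Using
that, and elements outside $G^0$, we obtain a topological form of
inhomogeneity.

\begin{corollary}\label{homotopy}
Every finite group $\Gamma\ne\{1\}$ is the fundamental group of a CW quotient
that is not homotopy equivalent to any coset space $K/H$, where $K$ is a
connected Lie group and $H$ is a closed subgroup.
\end{corollary}

\begin{proof}
Let $X$ be the product of $|\Gamma|$ unit $3$--spheres, with $\Gamma$ permuting
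the factors by the regular action. Take $M$ from Theorem \ref{universal} with
$k=3$. Then $\pi_1(\Gamma\bs M)=\Gamma$, and $\pi_3(\Gamma\bs M)=\pi_3(X)$ is
the regular module $\Z[\Gamma]$. So $\pi_1$ acts nontrivially on $\pi_3$.

That cannot happen for $K/H$. We may assume $K$ simply connected. Then $K/H^0$
is the universal cover, and the deck transformations are induced by right
translations of $K$. Those translations are homotopic to the identity. The map
$\pi_3(K)\to\pi_3(K/H^0)$ is onto, because $\pi_2$ of the Lie group $H^0$ is
zero. So the deck transformations act trivially on $\pi_3(K/H^0)$.
\end{proof}

\section{Group Manifolds and Low Dimensions}\label{sec5}

The manifolds of Theorem \ref{universal} have large dimension. We now use the
same two ideas, connection metrics and choice among minimizing geodesics, in
small explicit cases.
\smallskip

Let $G$ be a compact simply connected simple Lie group of rank $\geqq2$, with
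an $\Ad$--invariant inner product $\langle\ ,\ \rangle$ on $\gg$. Let
$S\cong SU(2)$ be the subgroup attached to a long root $\alpha$, and let $\tau$
be the element of order $2$ in $S$. Some root takes the value $1$ on the coroot
$\alpha^\vee$, so $\tau$ is not central in $G$. Every real semisimple Lie
algebra is generated by two elements \cite{K1951}, so $\gg$ has orthonormal
generators $\eta_1,\eta_2$. For $\varepsilon>0$ consider the left invariant
metric
\begin{equation}\label{rank2}
ds^2(\xi,\xi)=\langle\xi,\xi\rangle+\varepsilon\langle\xi,\eta_1\rangle^2
+2\varepsilon\langle\xi,\eta_2\rangle^2 .
\end{equation}

\begin{lemma}\label{involution}
For the metric {\rm(\ref{rank2})}, left translation by any conjugate of $\tau$
is a CW isometry, and $I(G,ds^2)^0$ is the group of left translations.
\end{lemma}

\begin{proof}
The elements $\xi\in\gs\cong\su(2)$ with eigenvalues $\pm\pi i$ form a sphere
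about $0$, of radius $\ell$ say. They satisfy $\exp\xi=\tau$. The kernel of
$\exp$ on a Cartan subalgebra is the coroot lattice, up to the factor $2\pi i$,
and $\alpha^\vee$ is a shortest nonzero vector of that lattice. So every
$\zeta\ne0$ with $\exp\zeta=1$ has length $\geqq2\ell$. As $\tau^2=1$, it
follows that the bi--invariant distance from $1$ to $\tau$ is $\ell$.

Let $y=g\tau g^{-1}$. The metric (\ref{rank2}) dominates the bi--invariant one,
so $d(1,y)\geqq\ell$. The $3$--dimensional space $\Ad(g)\gs$ contains a vector
$\xi$ of length $\ell$ orthogonal to $\eta_1$ and $\eta_2$. The curve
$\exp(t\xi)$ joins $1$ to $y$ and has length $\ell$ for (\ref{rank2}). So
$d(1,y)=\ell$ for every conjugate $y$ of $\tau$. Hence
$d(x,yx)=d(1,x^{-1}yx)=\ell$ for all $x\in G$.

Ochiai and Takahashi \cite{OT1976} proved that, for a left invariant metric on
a compact connected simple group, every element of $I(G,ds^2)^0$ has the form
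$x\mapsto axb$. Here $\Ad(b)$ must preserve (\ref{rank2}), so
$\Ad(b)\eta_i=\pm\eta_i$. As the $\eta_i$ generate $\gg$, only finitely many
$b$ can occur.
\end{proof}

\begin{theorem}\label{g2}
There are left invariant metrics on $G_2$, arbitrarily close to a
bi--invariant metric, and a group $\Gamma\cong(\Z/2\Z)^3$ of CW isometries,
such that $\Gamma\bs G_2$ has no nonzero Killing vector field.
\end{theorem}

\begin{proof}
Use the metrics (\ref{rank2}). Let $\Gamma\subset G_2$ consist of the
automorphisms of the octonions that multiply each of three standard generators
by $\pm1$. All involutions of $G_2$ are conjugate, so by Lemma \ref{involution}
the left translations by $\Gamma$ are CW isometries. The group $\Gamma$ acts on
the eight coordinate lines of the octonions by distinct characters. So its
centralizer in $G_2=I(G_2,ds^2)^0$ is finite.
\end{proof}

\begin{lemma}\label{su2}
If a left invariant metric on $SU(2)$ does not have constant curvature, then
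each of its CW isometries is a right translation.
\end{lemma}

\begin{proof}
The isometry group is compact of dimension $\leqq4$, so its derived algebra is
the Lie algebra of the left translations. Thus the left translations form a
normal subgroup, and the isotropy subgroup at $1$ consists of automorphisms.
These are inner. So every isometry has the form $\gamma(x)=axb^{-1}$, where
right translation by $b$ is an isometry.

Suppose that $\gamma$ has constant displacement $\delta$ and $a\ne\pm1$. Then
$\delta>0$ and $d(b,x^{-1}ax)=\delta$ for all $x$. The conjugacy class $C$ of
$a$ is a $2$--sphere that separates $SU(2)$. A minimizing geodesic from $b$ to
$y\in C$ is a shortest path to $C$, so it arrives orthogonally from the side
containing $b$. Its initial unit vector is therefore a continuous injective
function of $y$. A continuous injection $S^2\to S^2$ is onto. Hence {\em every}
unit speed geodesic $c$ from $b$ meets $C$ orthogonally at time $\delta$.

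Define $m(t)\in\su(2)$ by $\langle m,\cdot\rangle=ds^2(c^{-1}\dot c,\cdot)$.
Then $\Ad(c(t))m(t)$ is constant. Orthogonality to $C$ says that
$\Ad(c(\delta))$ fixes $m(\delta)$. So $m(\delta)=\Ad(b)m(0)$. In principal
axes $m$ satisfies Euler's equations
$$
\dot m_1=(a_3-a_2)m_2m_3,\quad \dot m_2=(a_1-a_3)m_3m_1,\quad
\dot m_3=(a_2-a_1)m_1m_2,
$$
where $a_1\leqq a_2\leqq a_3$ and $a_1<a_3$. Let $\phi_t$ be their flow on the
unit speed ellipsoid. We have shown that $\phi_\delta=\Ad(b)$, so $\phi_\delta$
commutes with $m\mapsto-m$. As $\phi_t(-m)=-\phi_{-t}(m)$, it follows that
$\phi_{2\delta}$ is the identity. But at an equilibrium on the second axis, the
linearized vector field is a nonzero multiple of
$\left(\begin{smallmatrix}0&a_3-a_2\\ a_2-a_1&0\end{smallmatrix}\right)$.
This matrix is nonzero and has real eigenvalues, so its flow is not periodic.
That contradiction proves $a=\pm1$.
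\end{proof}

If $M$ and $M'$ are compact and simply connected, the de Rham decomposition
gives $I(M\times M')^0=I(M)^0\times I(M')^0$. So an inhomogeneous CW quotient
remains one when it is multiplied by a compact simply connected homogeneous
manifold. We use this in the next two proofs.

\begin{theorem}\label{groups}
Let $G\ne\{1\}$ be a compact connected simply connected Lie group. The
Conjecture holds for every left invariant metric on $G$ if and only if
$G\cong SU(2)$.
\end{theorem}

\begin{proof}
For $SU(2)$, the constant curvature case is in \cite{W1961}. In the other cases
Lemma \ref{su2} shows that the left translations centralize every CW isometry.
Any other $G$ has a direct factor that is either simple of rank $\geqq2$ or
isomorphic to $SU(2)\times SU(2)$. It suffices to treat these factors.

If $G$ is simple of rank $\geqq2$, use the metric (\ref{rank2}) and
$\Gamma=\{1,\tau\}$. As $\tau$ is not central, Lemma \ref{involution} shows
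that $\Gamma\bs G$ is an inhomogeneous CW quotient.

For $SU(2)\times SU(2)$, let $U\subset SU(2)$ be a circle subgroup. Give
$P=U\times SU(2)$ a bi--invariant product metric, and let $U$ act by
$u(v,y)=(uv,yu^{-1})$. The map $(v,y)\mapsto yv$ identifies $X=U\bs P$ with
$SU(2)$. The quotient metric is the round metric shortened along the cosets
$yU$. This is a Berger metric, not of constant curvature. Apply Lemma
\ref{induce} with the Hopf bundle. The group $SU(2)\times SU(2)$ acts
isometrically and simply transitively on $M=S^3\times_UP$, the first factor
through $S^3$ and the second by left translations of $P$. The second factor
consists of CW isometries of $P$, hence of $M$. Let $\gamma$ be a non--central
element of finite order in it. If the centralizer of $\gamma$ were transitive
on $M$, it would induce a transitive group of isometries of $X$ commuting with
left translation by $\gamma$. That translation would then be CW on $X$,
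contrary to Lemma \ref{su2}.
\end{proof}

\begin{theorem}\label{dimension}
Inhomogeneous CW quotients exist in dimension $j$ if and only if $j\geqq5$.
\end{theorem}

\begin{proof}
A simply connected homogeneous Riemannian manifold of dimension $\leqq4$ is
symmetric or is a Lie group with a left invariant metric (\cite{S1977},
\cite{B1981}). If it is compact, the Conjecture holds for it by \cite{W1962}
and Theorem \ref{groups}.

Now apply Lemma \ref{induce} with the Hopf bundle and the round sphere
$P=SU(2)$, where the circle $U$ acts by $y\mapsto yu^{-1}$. Then $X=S^2$, and
$M=S^3\times_USU(2)$ is homogeneous. It is a principal $SU(2)$--bundle over
$S^2$, so it is diffeomorphic to $S^2\times S^3$. Any finite subgroup
$\Gamma\subset SU(2)$ acts on $M$ by CW isometries, through left translations
of $P$. If $\Gamma$ is not central, some element of $\Gamma$ has exactly two
fixed points on $X$. By Lemma \ref{induce} the centralizer of $\Gamma$ in
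$I(M)$ preserves the union of the fibers over these two points. So
$\Gamma\bs M$ is not homogeneous.

That settles $j=5$. Theorem \ref{groups} settles $j=6$, and products with round
spheres give all $j\geqq7$.
\end{proof}

\section{Homogeneous Quotients}\label{sec6}

Let $\Gamma$ act freely on $M$ by isometries. It consists of CW isometries
exactly when, for all $x,y\in M$, the bijection $\gamma x\mapsto\gamma y$ from
$\Gamma x$ to $\Gamma y$ preserves distances. We close by observing that the
Conjecture becomes true for compact $M$ if the orbits are required to be
congruent rather than just isometric.

\begin{proposition}\label{congruent}
Let $M\to\Gamma\bs M$ be a Riemannian covering with $M$ compact, connected and
simply connected. The following are equivalent.
\smallskip

{\rm 1.} $\Gamma\bs M$ is homogeneous.

{\rm 2.} For all $x,y\in M$, the map $\gamma x\mapsto\gamma y$ extends to an
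isometry of $M$.
\end{proposition}

\begin{proof}
Given (1), some element of the centralizer of $\Gamma$ sends $x$ to $y$, and it
is the required extension.

Assume (2) and fix $x$. Let $H\subset I(M)$ be the pointwise stabilizer of
$\Gamma x$. It is normalized by $\Gamma$, so $H\Gamma$ is a compact Lie group
with identity component $H^0$. For each $y$ choose an extension $g_y$ as in
(2). Then $g_y^{-1}\gamma g_y$ agrees with $\gamma$ on $\Gamma x$. So
$\psi_y(\gamma)=g_y^{-1}\gamma g_y$ defines a homomorphism
$\psi_y:\Gamma\to H\Gamma$. Homomorphisms from a finite group to a Lie group
are locally rigid \cite{We1964}, so by compactness the $\psi_y$ fall into
finitely many $H^0$--conjugacy classes. If $\psi_{y'}=h\psi_yh^{-1}$ with
$h\in H^0$, then $g_{y'}hg_y^{-1}$ centralizes $\Gamma$ and sends $y$ to $y'$.
Thus the centralizer of $\Gamma$ has finitely many orbits. They are closed and
$M$ is connected, so there is only one.
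\end{proof}

\end{document}
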